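\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}_{\Sigma}}

\begin{document}

\title[Rigidity of stable minimal hypersurfaces]
{A short proof of Carlotto's rigidity theorem\\ for stable minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Carlotto asserts that $\R^3$ is the only asymptotically Schwarzschildean 3-manifold of non-negative scalar curvature containing a non-compact, properly embedded stable minimal surface. We give a short proof which uses no curvature estimates, no blow-down limits and no description of the ends of the surface. We also shorten the proof of the companion result in ambient dimensions four to seven.
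\end{abstract}

\maketitle

\section{Introduction}

A time-symmetric slice of an isolated gravitating system is described by an asymptotically flat manifold of non-negative scalar curvature. Ever since Schoen and Yau proved the \textsl{Positive Mass Theorem} \cite{SY79}, it has been known that the mass of such a space is tied to the stable minimal surfaces it contains. This suggests the following question.

\begin{problem}
Can a non-compact stable minimal surface exist when the mass is positive?
\end{problem}

Unless otherwise specified, hypersurfaces are understood to be smooth, connected, two-sided and without boundary.

When the mass vanishes the ambient space is $\R^3$, where complete stable minimal surfaces are planes \cite{dCP79,FS80,Pog81}. Under general asymptotics the answer is affirmative, since Carlotto and Schoen \cite{CS16} built data of positive mass that contain a Euclidean half-space. If instead the metric agrees with the Schwarzschild metric to leading order, the answer is negative. This is the main theorem of \cite{Car16}.

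\begin{theorem}\label{thm:1}
Suppose that $(M^3,g)$ is asymptotically Schwarzschildean with non-negative scalar curvature, and that $\Sigma$ is a non-compact stable minimal surface which is properly embedded, or just properly immersed, in $M$. Then $(M,g)$ is isometric to $\R^3$ and $\Sigma$ is an affine plane.
\end{theorem}

The same article contains a higher-dimensional counterpart, with two more hypotheses on $\Sigma$.

\begin{theorem}\label{thm:2}
Suppose that $(M^n,g)$, $4\le n<8$, is asymptotically Schwarzschildean with non-negative scalar curvature, and that $\Sigma\subset M$ is a non-compact, properly embedded, strongly stable minimal hypersurface of polynomial volume growth. Then $(M,g)$ is isometric to $\R^n$ and $\Sigma$ is an affine hyperplane.
\end{theorem}

The difficulty in Theorem \ref{thm:1} is that nothing is assumed about the shape of $\Sigma$ at infinity, and the proofs we know of begin by determining that shape. In \cite{Car16} this is done by means of Schoen's curvature estimates, limit laminations, the Gulliver--Lawson removable singularity theorem \cite{GL86}, the Euclidean classification, Fischer-Colbrie's finiteness theorem and Simon's uniqueness theorem for tangent cones. A Gauss--Bonnet formula for open surfaces is then applied. The independent argument of Chodosh and Eichmair \cite[Theorem 1.3]{CCE16}, which covers immersions, follows the Gauss--Bonnet strategy of Eichmair and Metzger \cite[Proposition 3.6]{EM12}. It also rests on curvature estimates and on the planarity of the blow-down limits.

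Our purpose is to show that this analysis can be omitted. It is enough to look at one number, the asymptotic area ratio of the \textsl{intrinsic} balls $D_s\subset\Sigma$,
\begin{equation}\label{eq:theta}
\Theta(\Sigma)=\liminf_{s\to\infty}\frac{\mathscr H^2(D_s)}{\pi s^2},
\end{equation}
which is independent of the center. There are two steps.
\begin{enumerate}
\item Minimality and properness give $\Theta(\Sigma)\ge1$. This follows from the divergence theorem for two explicit vector fields (Lemma \ref{lem:area}).
\item If $\Theta(\Sigma)\ge 1$, stability forces $\Sigma$ to be flat and totally geodesic, with the ambient scalar curvature vanishing along it. This follows from one explicit family of test functions (Lemma \ref{lem:flat}).
\end{enumerate}
The normal of such a surface lies in the kernel of the Ricci tensor, which has no kernel near infinity unless the mass is zero. Besides the Positive Mass Theorem, the only result we quote for Theorem \ref{thm:1} is the classical Fiala--Hartman bound for the length of geodesic circles, valid on every complete surface. We never need an upper bound on the area of $\Sigma$, nor its topological or conformal type.

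Several ingredients are borrowed. The monotonicity of area for intrinsic balls of minimal submanifolds of $\R^n$ goes back to Yau \cite{Yau75}. Eichmair and Koerber \cite[Section 2]{EK23} obtain lower area bounds from extrinsic balls with a distant center, and control the errors through curvature estimates and an upper area bound. We absorb the errors by adding a radial vector field, a device related to the integral estimates of Huisken and Yau \cite{HY96}. The second step follows the method of Pogorelov \cite{Pog81}, as developed in \cite{GL86,CM02,Cas06,BC14}, and is closest to Theorem 1.1 of B\'erard and Castillon \cite{BC14}. The idea of concluding with the Ricci tensor of the Schwarzschild metric appears in \cite[Lemma 15]{Car16}, where it is credited to Chodosh and Eichmair. Invoking the Codazzi equation as well spares us from locating the normal.

For Theorem \ref{thm:2} the gain is more modest. As in \cite{Car16}, we use the estimates of Schoen and Simon \cite{SS81} and the conformal argument of Schoen and Yau (see \cite{Sch89}), which requires $\Sigma$ to be asymptotically flat with zero mass. That fact is derived in \cite{Car16} from Simon's uniqueness theorem and in \cite{EK23} (under weaker hypotheses) from refined area estimates, followed in both cases by an improvement of decay. We observe that the bound $\int_\Sigma|A|^2<\infty$ already gives, by scaling, all the decay that is needed.

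\section{Definitions and notations}

Let $r=|x|$ on $\R^n$ and fix $\beta\in(0,1)$. We write $f=O_{j,\beta}(r^{-\tau})$ if the $C^{j,\beta}$ norm of $x\mapsto\sigma^\tau f(\sigma x)$ on $\{1\le r\le2\}$ stays bounded as $\sigma\to\infty$, and $f=o_{j,\beta}(r^{-\tau})$ if this norm tends to zero.

\begin{definition}\label{def:AF}
A smooth, complete, connected, orientable manifold $(M^n,g)$, $n\ge3$, is asymptotically flat if its scalar curvature is integrable and the complement of a compact set consists of finitely many ends, each identified with the exterior of a ball in $\R^n$ so that $g_{ij}=\delta_{ij}+O_{2,\beta}(r^{-\tau})$ for some $\tau>(n-2)/2$. The ADM mass of an end is
\[
\mathcal M=\frac1{2(n-1)|S^{n-1}|}\lim_{\sigma\to\infty}\int_{r=\sigma}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}.
\]
We call $(M,g)$ asymptotically Schwarzschildean if, in each end,
\[
g_{ij}=\Big(1+\frac{\mathcal M}{2r^{n-2}}\Big)^{\frac4{n-2}}\delta_{ij}+O_{2,\beta}(r^{1-n}).
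\]
\end{definition}

The H\"older seminorms will play no role in the proof of Theorem \ref{thm:1}.

\begin{definition}\label{def:stable}
A minimal hypersurface $\Sigma$, with unit normal $\nu$ and second fundamental form $A$, is stable if
\[
\int_\Sigma\big(\Ric(\nu,\nu)+|A|^2\big)\phi^2\le\int_\Sigma|\nabla_\Sigma\phi|^2
\]
for all Lipschitz functions $\phi$ of compact support. It has polynomial volume growth if $\mathscr H^{n-1}(\Sigma\cap B_s(p))\le Cs^{n-1}$ for the balls of $M$ around some point $p$. Such a hypersurface is strongly stable if the inequality also holds when $\phi$ equals a constant outside a compact set.
\end{definition}

Strong stability is defined in \cite{Car16} with a larger class of test functions, so the condition used there implies ours. We now state the two results on which Theorem \ref{thm:1} depends.

\begin{theorem}[\cite{SY79,SY81,Sch89}]\label{thm:PMT}
If $(M^n,g)$, $3\le n<8$, is asymptotically flat with non-negative scalar curvature, then every end has $\mathcal M\ge0$. If some end has $\mathcal M=0$, then $(M,g)$ is isometric to $\R^n$.
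\end{theorem}

\begin{theorem}[\cite{Fia41,Har64,ST89,ST93}]\label{thm:FH}
Let $\Sigma$ be a complete, connected, non-compact, orientable Riemannian surface with Gauss curvature $K$. Let $d$ be the distance from a point and $L(s)=\frac{d}{ds}\mathscr H^2(\{d<s\})$. Then, for almost every $s>0$,
\[
L(s)+\int_\Sigma K\,(s-d)_+\le2\pi s .
\]
\end{theorem}

This is the integrated form of Fiala's inequality $L'(s)\le2\pi\chi(\{d<s\})-\int_{\{d<s\}}K$, together with $\chi\le1$; see \cite[Section 2.1]{BC14} for an account.

\medskip
\noindent\textbf{Notations.} The scalar curvatures of $M$ and $\Sigma$ are $R$ and $R_\Sigma$, and $\nabla$ is the connection of $M$. Norms and integrals refer to $g$ unless we say otherwise, and $|\cdot|_\delta$ is the Euclidean norm. The symbols $x$ and $r$ are used in all ends at once, so that $\{r\ge\Lambda\}$ has one component in each end. For immersions, subsets and measures are taken in the domain.

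\section{Proof of the rigidity statements}

For a minimal hypersurface the Gauss equation reads
\begin{equation}\label{eq:gauss}
R_\Sigma=R-2\Ric(\nu,\nu)-|A|^2 .
\end{equation}
As in \cite{SY79}, it turns the stability inequality into
\begin{equation}\label{eq:stab}
\int_\Sigma(R+|A|^2)\phi^2\le\int_\Sigma\big(2|\nabla_\Sigma\phi|^2+R_\Sigma\phi^2\big).
\end{equation}
In both theorems we shall prove that the three curvature terms in \eqref{eq:stab} vanish. Let us first check that this suffices. Note that $\Sigma$, being proper, is complete.

\begin{lemma}\label{lem:ricci}
In the setting of Theorem \ref{thm:1} or Theorem \ref{thm:2}, assume that $A$, $R$ and $R_\Sigma$ vanish on $\Sigma$. Then $(M,g)$ is isometric to $\R^n$ and $\Sigma$ is an affine hyperplane.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} we have $\Ric(\nu,\nu)=0$, and the traced Codazzi equation gives $\Ric(\nu,v)=0$ for $v$ tangent to $\Sigma$. Thus $\Ric$ is degenerate at every point of $\Sigma$. Since $\Sigma$ is proper and non-compact, it is unbounded in some end. There, the formula for the Ricci tensor of a conformal metric yields
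\[
\Ric_{ij}=\frac{(n-2)\mathcal M}{r^n}\Big(\delta_{ij}-n\frac{x^ix^j}{r^2}\Big)+O(r^{-n-1}).
\]
The matrix in parentheses has eigenvalues $1$ and $1-n$, so $\Ric$ is non-degenerate for large $r$ unless $\mathcal M=0$. Hence $\mathcal M=0$ and $M$ is Euclidean by Theorem \ref{thm:PMT}. Being complete, connected and totally geodesic, $\Sigma$ is a hyperplane.
\end{proof}

\subsection{The proof for $n=3$}

We begin with the area bound, which does not involve stability.

\begin{lemma}\label{lem:area}
Let $(M^3,g)$ be as in Theorem \ref{thm:1}. Every non-compact, properly immersed minimal surface $\Sigma$ in $M$ satisfies $\Theta(\Sigma)\ge1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:PMT}, either $M=\R^3$, in which case we use the standard chart, or $g=(1+2\mathcal M/r)\delta+O(r^{-2})$ with $\mathcal M>0$ in every end. Either way there are $C_0,r_0>0$ such that on $\{r\ge r_0\}$ the metric and its Christoffel symbols satisfy
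\begin{equation}\label{eq:metric}
|v|_\delta\le|v|\le\Big(1+\frac{C_0}r\Big)|v|_\delta,\qquad
|\Gamma(v,w)|\le\frac{C_0}{r^2}|v|\,|w|_\delta .
\end{equation}
The radial field $N=x/r$ has $\nabla_vN=(v-dr(v)N)/r+\Gamma(v,N)$. The trace of this map over any 2-plane is at least $1/r-O(r^{-2})$. After increasing $r_0$ we therefore have
\begin{equation}\label{eq:N}
\dv N\ge\frac1{2r},\qquad|N|\le2 .
\end{equation}

Let $\Lambda>r_0$ be a regular value of $r|_\Sigma$ and put $\Sigma_\Lambda=\Sigma\cap\{r\ge\Lambda\}$. By properness, $\partial\Sigma_\Lambda$ has finite length $P$ and $r$ is unbounded on $\Sigma_\Lambda$. Pick $q\in\Sigma_\Lambda$ with $\ell=r(q)>2\Lambda$, let $d$ be the distance from $q$ in $\Sigma$, and set
\[
\Omega_s=\Sigma_\Lambda\cap\{d<s\},\qquad a(s)=\mathscr H^2(\Omega_s).
\]
By the coarea formula, $a$ is locally absolutely continuous. Given a smooth vector field $Y$ on $\{r\ge\Lambda\}$, apply the divergence theorem on the minimal surface $\Sigma_\Lambda$ to $\min\{1,(s-d)_+/h\}\,Y$ and let $h\searrow0$. For almost every $s$ we get
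\begin{equation}\label{eq:div}
\int_{\Omega_s}\dv Y\le\big(a'(s)+P\big)\sup_{\Omega_s}|Y|,
\end{equation}
and $P$ may be omitted if $\Omega_s$ does not meet $\partial\Sigma_\Lambda$.

In every end, consider the field $X=x-x(q)$ and the function $\rho=|X|_\delta$. Since $\nabla_vX=v+\Gamma(v,X)$, we have, in the operator norm,
\begin{equation}\label{eq:X}
|\nabla X-\mathrm{Id}|\le\frac{C_0\rho}{r^2},\qquad |X|\le\rho+\frac{C_0\rho}r .
\end{equation}

\smallskip
\noindent\textsl{Radii $s\le\ell/2$.} As $g\ge\delta$, on $\{d<s\}$ we have $\rho<s$ and $r>\ell/2>\Lambda$. So $|\nabla X-\mathrm{Id}|\le\kappa s$ on this ball, where $\kappa=4C_0/\ell^2$. Integrating along minimizing geodesics of $\Sigma$ from $q$, where $X$ vanishes, we find $|X|\le s(1+\kappa s)$. Now \eqref{eq:div}, with $Y=X$ and without $P$, gives
\[
2(1-\kappa s)\,a\le s(1+\kappa s)\,a',\qquad\text{hence}\qquad\frac{a'}a\ge\frac2s-4\kappa .
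\]
Since $a(s)/s^2\to\pi$ as $s\to0$, it follows that
\begin{equation}\label{eq:small}
a(\ell/2)\ge\pi e^{-8C_0/\ell}(\ell/2)^2 .
\end{equation}

\smallskip
\noindent\textsl{Radii $s\ge\ell/2$.} We claim that $\rho\le d+2\Lambda$ on $\Sigma_\Lambda$. Indeed, a path from $q$ to $z\in\Sigma_\Lambda$ that stays in $\{r\ge\Lambda\}$ has length at least $\rho(z)$. Any other path has length at least $(\ell-\Lambda)+(r(z)-\Lambda)\ge\rho(z)-2\Lambda$.

On $\Sigma_\Lambda$ we also have $\rho\le r+\ell\le2\ell r/\Lambda$. With $\lambda=2C_0\ell/\Lambda$, the bounds \eqref{eq:X} thus give $\dv X\ge2-2\lambda/r$ and $|X|\le\rho+\lambda$. In view of \eqref{eq:N}, the corrected field $Y=X+4\lambda N$ satisfies
\[
\dv Y\ge2,\qquad|Y|\le d+b,\qquad\text{where } b=2\Lambda+9\lambda .
\]
Therefore \eqref{eq:div} becomes $2a\le(s+b)(a'+P)$, which says that
\[
s\longmapsto\frac{a(s)}{(s+b)^2}-\frac P{s+b}
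\]
is non-decreasing. Comparing $s\to\infty$ with $s=\ell/2$ and using \eqref{eq:small}, we obtain
\[
\Theta(\Sigma)\ge e^{-8C_0/\ell}\Big(1+\frac{4\Lambda}\ell+\frac{36C_0}\Lambda\Big)^{-2}-\frac{2P}{\pi\ell}.
\]
Neither $\Theta(\Sigma)$ nor $P$ depends on $q$. Letting first $\ell\to\infty$ and then $\Lambda\to\infty$ completes the proof.
\end{proof}

The second lemma is purely intrinsic.

\begin{lemma}\label{lem:flat}
Let $\Sigma$ be a surface as in Theorem \ref{thm:FH} with $\Theta(\Sigma)\ge1$. Suppose that $V\ge0$ is continuous and that
\[
\int_\Sigma V\phi^2\le Q(\phi):=\int_\Sigma\big(|\nabla_\Sigma\phi|^2+K\phi^2\big)
\]
for all Lipschitz functions $\phi$ of compact support. Then $V\equiv0$ and $K\equiv0$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from a fixed point. If $f\in C^{1,1}([0,\infty))$ is convex with compact support, then $f(t)=\int_0^\infty f''(s)(s-t)_+\,ds$. Multiplying the inequality of Theorem \ref{thm:FH} by $f''(s)$ and integrating, we get the known estimate (cf.\ \cite{Cas06,BC14})
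\begin{equation}\label{eq:FH}
\int_\Sigma f''(d)+\int_\Sigma Kf(d)\le2\pi f(0).
\end{equation}
For $T,\sigma>0$ define
\[
\xi(t)=\Big(1-\frac{\log(1+t)}T\Big)_+,\qquad\phi_{T,\sigma}=\xi(d/\sigma).
\]
We may take $f(t)=\xi(t/\sigma)^2$ in \eqref{eq:FH}, which gives
\[
Q(\phi_{T,\sigma})\le2\pi-\frac1{\sigma^2}\int_\Sigma w(d/\sigma),\qquad w=(\xi^2)''-(\xi')^2 .
\]
Explicitly, $w(t)=(1+2T\xi(t))\,T^{-2}(1+t)^{-2}$ for $t<e^T-1$, and $w=0$ afterwards. So $w$ is non-negative and non-increasing, and each set $\{w>\alpha\}$, $\alpha>0$, is an interval $[0,t_\alpha)$. By Fatou's lemma and $\Theta(\Sigma)\ge1$,
\begin{align*}
\liminf_{\sigma\to\infty}\frac1{\sigma^2}\int_\Sigma w(d/\sigma)
&=\liminf_{\sigma\to\infty}\int_0^\infty\frac{\mathscr H^2(\{d<\sigma t_\alpha\})}{\sigma^2}\,d\alpha\\
&\ge\int_0^\infty\pi t_\alpha^2\,d\alpha=2\pi\int_0^\infty w(t)\,t\,dt .
\end{align*}
Since $\int_0^\infty(\xi^2)''\,t\,dt=1$ and $\int_0^\infty(\xi')^2\,t\,dt\le1/T$, we conclude that
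\[
\limsup_{\sigma\to\infty}Q(\phi_{T,\sigma})\le\frac{2\pi}T .
\]
Hence we can choose $\sigma_j\to\infty$ so that the functions $\phi_j=\phi_{j,\sigma_j}$ satisfy $Q(\phi_j)\to0$. They converge to $1$ locally uniformly, so $V\equiv0$.

Finally, $Q$ is non-negative, so its bilinear form obeys the Cauchy--Schwarz inequality. For every $\eta\in C_c^\infty(\Sigma)$,
\[
\Big|\int_\Sigma K\eta\Big|=\lim_{j\to\infty}\Big|\int_\Sigma\phi_j\,(K\eta-\Delta_\Sigma\eta)\Big|
\le\lim_{j\to\infty}\sqrt{Q(\phi_j)\,Q(\eta)}=0 .
\]
Thus $K\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The surface $\Sigma$ is complete and orientable, and $\Theta(\Sigma)\ge1$ by Lemma \ref{lem:area}. Since $R_\Sigma=2K$, inequality \eqref{eq:stab} allows us to apply Lemma \ref{lem:flat} with $V=\frac12(R+|A|^2)$. So $A$, $R$ and $R_\Sigma$ vanish on $\Sigma$, and Lemma \ref{lem:ricci} gives the result.
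\end{proof}

We remark that the compact part of $M$ entered only through the sign of $R$ along $\Sigma$ and through Theorem \ref{thm:PMT}. If $M$ has a compact boundary (a horizon, say) and its ends have positive mass, the same proof rules out such a surface in $M\setminus\partial M$.

\subsection{The proof for $4\le n<8$}

Set $k=n-1$, so that $3\le k\le6$. We use the following curvature estimate of Schoen and Simon \cite{SS81}. If a metric on the unit ball of $\R^{k+1}$ is close enough to $\delta$ in $C^{2,\beta}$, then every properly embedded stable minimal hypersurface of volume at most $\theta$ in that ball satisfies $|A|\le C(k,\theta)$ in the concentric ball of radius $1/2$.

\begin{lemma}\label{lem:AF}
Let $\Sigma$ be as in Theorem \ref{thm:2}. Outside a compact set, $\Sigma$ consists of finitely many ends, each identified with the exterior of a ball in $\R^k$ so that the induced metric is
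\[
\gamma_{ij}=\delta_{ij}+o_{2,\beta}(r^{2-k}).
\]
Moreover $|A|^2$, $R$ and $R_\Sigma$ are integrable on $\Sigma$ and are $O(r^{-k})$.
\end{lemma}

\begin{proof}
The ambient curvature is $O(r^{-k-1})$, hence integrable on $\Sigma$ by the volume bound. Strong stability with $\phi=1$ gives $\int_\Sigma|A|^2<\infty$, and the rescaled Schoen--Simon estimate gives $|A|\le C/r$. We work in one end of $M$, where $A_0$ and $\nu_0$ denote the Euclidean second fundamental form and normal. Each of $|A|$, $|A_0|$ is bounded by a multiple of the other plus $Cr^{-k}$. So $A_0$ is also square integrable and $O(1/r)$.

\smallskip
\noindent\textsl{Decay of the curvature.} Let $q\in\Sigma$ with $\ell=r(q)$ large, and dilate by a fixed large multiple of $1/\ell$. A neighborhood of $q$ in $\Sigma$ becomes the graph of a function $v$ over the unit ball $B_1$ of its tangent plane, with $\|v\|_{C^2}\le1$ and
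\[
\int_{B_1}|\partial^2v|^2\le C\ell^{2-k}\int_{\Sigma\cap\{r\ge\ell/2\}}|A_0|^2=o(\ell^{2-k}).
\]
The minimal surface equation for $v$ has the uniformly elliptic form $a^{ij}\partial_{ij}v=F$. Here $a^{ij}$ and $F$ are smooth in $\partial v$ and in the rescaled metric, and $F$ is linear in the rescaled Christoffel symbols, which are $O(\ell^{1-k})$ in $C^{1,\beta}$. Schauder estimates bound $v$ in $C^{2,\beta}(B_{3/4})$. Hence $a^{ij}=O(1)$ and $F=O(\ell^{1-k})$ in $C^{1,\beta}(B_{3/4})$. Applying them again, to $v$ minus a suitable affine function, and using the Poincar\'e inequality, we get
\[
\|\partial^2v\|_{C^{1,\beta}(B_{1/2})}\le C\big(\|\partial^2v\|_{L^2(B_1)}+\ell^{1-k}\big)=o(\ell^{1-k/2}).
\]
In the original scale, with norms measured in these local graphs, this says
\begin{equation}\label{eq:A0}
A_0=o_{1,\beta}(r^{-k/2}).
\end{equation}
Together with \eqref{eq:gauss}, this proves the last assertion of the lemma.

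\smallskip
\noindent\textsl{The ends are graphs.} In this step all geometry is Euclidean. Since $k/2>1$, for a large regular value $\Lambda$ the function $f=r^2/2$ has Hessian $\delta\pm(x\cdot\nu_0)A_0\ge\frac12\delta$ on $S=\Sigma\cap\{r\ge\Lambda\}$. As $\Sigma$ is connected, we may assume that every component of $S$ has boundary. Along a shortest geodesic from $\partial S$ to a given point, $f$ starts with non-negative derivative. Hence $|\nabla_Sf|\ge(r-\Lambda)/2$, and $|\nabla_Sr|\ge1/4$ for $r\ge2\Lambda$. The flow of $\nabla_Sr/|\nabla_Sr|^2$, whose speed is at most $4$, therefore splits $S\cap\{r\ge2\Lambda\}$ into finitely many products $\Xi\times[2\Lambda,\infty)$, with $\Xi$ closed and connected of dimension $k-1\ge2$.

Fix one of them. The second fundamental form in $S$ of its slice $\Xi_t=\{r=t\}$ is at least $1/(2t)$, while the curvature of $S$ is $o(t^{-2})$ there. By the Gauss equation and the Bonnet--Myers theorem, $\operatorname{diam}\Xi_t\le Ct$ for large $t$. Integrating \eqref{eq:A0} along $\Xi_t$ and along the flow lines, we see that the oscillation of $\nu_0$ on $\Xi\times[t,\infty)$ is $o(t^{1-k/2})$. After a rotation, then,
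\[
\nu_0=e_n+o(r^{1-k/2}),
\]
and one more integration along the flow lines gives $x^n=o(r)$. It follows that the projection onto $\{x^n=0\}$ is a proper local diffeomorphism over the exterior of a large ball. That exterior is simply connected, so its preimage is a finite union of graphs.

For each graphing function $u$ we have $\partial u=o_{2,\beta}(r^{1-k/2})$, by the last display and \eqref{eq:A0}. Consequently
\[
\gamma_{ij}=\delta_{ij}+\partial_iu\,\partial_ju+O_{2,\beta}(r^{1-k})=\delta_{ij}+o_{2,\beta}(r^{2-k}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We use the coordinates on $\Sigma$ given by Lemma \ref{lem:AF}. Let $H$ be the completion of $C_c^\infty(\Sigma)$ in the Dirichlet norm. By the Sobolev inequality on the asymptotically flat manifold $\Sigma$, it embeds in $L^{2k/(k-2)}$. The functions $|A|^2$, $R$ and $R_\Sigma$ are bounded and integrable, so \eqref{eq:stab} extends by continuity to $H$ and to $1+H$. With $c=4(k-1)/(k-2)>2$, on both spaces we have
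\begin{equation}\label{eq:E}
\begin{split}
E(\phi)&:=\int_\Sigma\big(c|\nabla_\Sigma\phi|^2+R_\Sigma\phi^2\big)\\
&\ge(c-2)\int_\Sigma|\nabla_\Sigma\phi|^2+\int_\Sigma(R+|A|^2)\phi^2 .
\end{split}
\end{equation}
In particular $E$ is coercive on $H$, so it has a minimizer $\psi$ in $1+H$. Replacing $\psi$ by $|\psi|$, we may assume $\psi\ge0$. Then $c\Delta_\Sigma\psi=R_\Sigma\psi$, and $\psi$ is smooth and positive by elliptic regularity and the strong maximum principle.

Since $\psi-1\in L^{2k/(k-2)}$, local elliptic estimates show that $\psi\to1$ at infinity. Thus $\Delta_\Sigma\psi=O(r^{-k})$. Fix $\tau\in(\frac{k-2}2,k-2)$. We have $\Delta_\Sigma r^{-\tau}\le-C^{-1}r^{-\tau-2}$ for large $r$, so the maximum principle and Schauder estimates give $\psi=1+O_{2,\beta}(r^{-\tau})$.

The metric $\hat\gamma=\psi^{4/(k-2)}\gamma$ is therefore asymptotically flat and scalar flat. By Lemma \ref{lem:AF} and $2\tau>k-2$,
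\[
\sum_i(\partial_i\hat\gamma_{ij}-\partial_j\hat\gamma_{ii})=-c\,\partial_j\psi+o(r^{1-k}).
\]
Let $\hat{\mathcal M}$ be the sum of the masses of the ends of $(\Sigma,\hat\gamma)$. Integration by parts and Theorem \ref{thm:PMT} in dimension $k$ yield
\[
E(\psi)=c\lim_{\sigma\to\infty}\int_{r=\sigma}\partial_r\psi=-2(k-1)|S^{k-1}|\,\hat{\mathcal M}\le0 .
\]
By \eqref{eq:E}, $\psi\equiv1$ and both $A$ and $R$ vanish on $\Sigma$. The equation for $\psi$ then gives $R_\Sigma=0$, and we conclude by Lemma \ref{lem:ricci}.
\end{proof}

\end{document}
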